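\documentclass[reqno,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{esint,slashed}
\usepackage[margin=2.8cm]{geometry}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\newcommand{\D}{\slashed{D}}
\newcommand{\Sn}{\mathbb{S}^n}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\rd}{\mathrm{d}}
\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\begin{document}

\title[Stability of the spinorial Sobolev inequality]
{A short proof of the stability of the spinorial Sobolev inequality on $\mathbb{S}^n$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spinor fields on the round sphere $\Sn$, $n\ge2$, obey the sharp inequality
\[
\Big(\int|\D\psi|^{\frac{2n}{n+1}}\Big)^{\frac{n+1}{n}}
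-\frac n2\,\omega_n^{1/n}\int\ip{\D\psi}{\psi}\ge0 .
\]
Wang and Zhang showed that the left-hand side controls the squared distance
from $\psi$ to the set of optimizers. We give a short direct proof of their
theorem. After fixing the center of mass, we multiply $\D\psi$ by an explicit
family of Clifford-valued functions and average the inequality over this
family. The proof needs neither concentration compactness nor a local analysis
near the optimizers. It also reproves the sharp inequality with its equality
cases, and it yields an explicit stability constant.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $(M,g)$ be a closed spin manifold of dimension $n\ge2$ with Dirac operator
$\D$. Its B\"ar--Hijazi--Lott invariant is the infimum of the first positive
Dirac eigenvalue over all unit volume metrics conformal to $g$. By work of
Ammann \cite{A03}, it is also the infimum of the quotient
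\[
J(\psi)=\frac{\big(\int_M|\D\psi|^{\frac{2n}{n+1}}\big)^{\frac{n+1}{n}}}
{\int_M\ip{\D\psi}{\psi}}
\]
over spinor fields for which the denominator is positive. For the round sphere
$\Sn$, whose volume we denote by $\omega_n$, the eigenvalue bounds of Hijazi
\cite{H86} and B\"ar \cite{B92} give the value $\frac n2\omega_n^{1/n}$. In
other words,
\begin{equation}\label{sobolev}
\Big(\int_{\Sn}|\D\psi|^{\frac{2n}{n+1}}\Big)^{\frac{n+1}{n}}
\ge\frac n2\,\omega_n^{1/n}\int_{\Sn}\ip{\D\psi}{\psi}.
\end{equation}
Let $\M$ be the set of images of the non-zero $-\frac12$-Killing spinors under
orientation preserving conformal transformations. These are exactly the
non-zero optimizers of \eqref{sobolev}, see \cite{A09} and also \cite{BMW21}.
Wang and Zhang \cite{WZ} proved that \eqref{sobolev} is stable.

\begin{theorem}[Wang--Zhang]\label{main}
For every $n\ge2$ there is a constant ${\bf c}_S={\bf c}_S(n)>0$ such that all
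spinor fields $\psi\in W^{1,\frac{2n}{n+1}}$ on $\Sn$ satisfy
\begin{equation}\label{stability}
\Big(\int_{\Sn}|\D\psi|^{\frac{2n}{n+1}}\Big)^{\frac{n+1}{n}}
-\frac n2\,\omega_n^{1/n}\int_{\Sn}\ip{\D\psi}{\psi}
\ge{\bf c}_S\inf_{\phi\in\M}
\Big(\int_{\Sn}|\D(\psi-\phi)|^{\frac{2n}{n+1}}\Big)^{\frac{n+1}{n}} .
\end{equation}
\end{theorem}

Their proof follows the scheme that Bianchi and Egnell \cite{BE91} introduced
for the scalar Sobolev inequality, and it has three parts. The first is a
spectral gap for the second variation of $J$ at a Killing spinor. The second
turns this gap into a stability inequality near $\M$. As the exponent
$\frac{2n}{n+1}$ is less than $2$, this is done with the technique of Figalli
and Zhang \cite{FZ22}. The third passes to arbitrary $\psi$ by concentration
compactness. More recently Xu \cite{X26} analysed a closely related linearized
operator by means of $2\times2$ blocks, and applied Theorem \ref{main} to
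energy gaps for the critical Dirac equation. It is natural to ask:

\medskip
{\it Can \eqref{stability} be proved for all $\psi$ at once, without first
reducing to a neighborhood of $\M$?}
\medskip

We show that it can. Our proof uses none of the three parts above, and it does
not assume \eqref{sobolev} or the description of its optimizers. Its inputs are
the spectrum and the conformal covariance of $\D$, a non-sharp Sobolev
inequality, and Brouwer's theorem. Wang and Zhang expected that Theorem
\ref{main} has a version with an explicit constant, as is known in the scalar
case \cite{DEFFL}. Bounding two Taylor remainders in our proof gives such a
version, although we make no claim that the dependence on $n$ is optimal.

\begin{theorem}\label{explicit}
Inequality \eqref{stability} holds with ${\bf c}_S=10^{-6}(n+2)^{-6}$.
\end{theorem}

The proof rests on one linear estimate. Let $x_1,\dots,x_{n+1}$ be the
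coordinate functions on $\Sn\subset\R^{n+1}$, let $E_0$ be the space of
$-\frac12$-Killing spinors, and define endomorphisms of the spinor bundle by
\[
M_i\varphi=(n+1)x_i\varphi+\rd x_i\cdot\varphi .
\]

\begin{proposition}\label{key}
If the spinor field $h\in L^{\frac{2n}{n+1}}$ is orthogonal to $E_0$, then
\[
\sum_{i=1}^{n+1}\int_{\Sn}\ip{M_ih}{\D^{-1}M_ih}
\ge(n^2+n+3)\int_{\Sn}\ip{h}{\D^{-1}h}.
\]
\end{proposition}

Here is how it is used. Put $f=\D\psi$ and $p=\frac{2n}{n+1}$, and write
$f=\xi+h$ with $\xi\in E_0$ and $h\perp E_0$. A conformal transformation moves
the center of mass of $|f|^p$ to the origin. We then apply the Sobolev
inequality with $m_bf$ in place of $f$. The multipliers
$m_b=1+\sum_ib_iM_i+O(|b|^2)$, $b\in\R^{n+1}$, are chosen so that
$\D^{-1}(m_b\xi)$ is an optimizer. When we average over $|b|=t$, the side with
the $L^p$ norm grows by at most $O(t^4)\norm h_p^2$, because of the center of
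mass condition. By Proposition \ref{key}, the other side grows by at least a
positive multiple of $t^2\int\ip h{\D^{-1}h}$, up to an error
$O(t^3)\norm h_p^2$. So the deficit controls $\int\ip h{\D^{-1}h}$ up to this
error, and the uniform convexity of $L^p$ turns this into control of
$\norm h_p^2$. The parameter $t$ is small, but $h$ is arbitrary.

The method is a quantitative form of an idea of Frank and Lieb
\cite{FL12a,FL12b}, see also \cite{C21}. They identify an optimizer $u$ by
imposing Hersch's center of mass condition \cite{H70} and summing its second
variations in the directions $x_iu$. We use the Clifford-valued $M_i$ in place
of $x_i$, and we take a finite variation of an arbitrary field in place of an
infinitesimal variation of an optimizer. The fields $\D^{-1}(M_i\xi)$ are the
tangent directions to $\M$ that appear in \cite{WZ}.

\medskip
\noindent{\it Organization of the paper.}
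Section 2 fixes notation and contains two elementary lemmas. Proposition
\ref{key} is proved in Section 3 and Theorem \ref{main} in Section 4. Appendix
A, which is not needed for Theorem \ref{main}, proves Theorem \ref{explicit}.

\section{Preliminaries}

\subsection{The Dirac operator on the sphere}
We refer to \cite{B96,G09} for the standard facts in this subsection. We write
$\ip\cdot\cdot$ for the real part of the Hermitian product of spinors and
identify vectors with $1$-forms. Clifford multiplication is skew-adjoint and
satisfies $X\cdot X\cdot\varphi=-|X|^2\varphi$. For a function $u$,
\begin{equation}\label{leibniz}
\D(u\varphi)=u\D\varphi+\rd u\cdot\varphi,\qquad
\D^2(u\varphi)=u\D^2\varphi-2\nabla_{\nabla u}\varphi-(\Delta u)\varphi .
\end{equation}
The eigenvalues of $\D$ on $\Sn$ are $\pm(\frac n2+k)$, $k=0,1,2,\dots$. For
$s=\pm\frac12$, the eigenspace with eigenvalue $ns$ consists of the Killing
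spinors $\nabla_X\eta=-sX\cdot\eta$. They have constant length, and each of
these two eigenspaces trivializes the spinor bundle. In particular $E_0$ is the
eigenspace with eigenvalue $\frac n2$.

\subsection{Sobolev spaces}
Throughout, $p=\frac{2n}{n+1}\in[\frac43,2)$ and $\fint$ is the mean value over
$\Sn$. We set
\[
\norm f_p=\Big(\fint|f|^p\Big)^{1/p},\qquad (f,g)=\fint\ip fg,\qquad
K=\frac n2\D^{-1}.
\]
By elliptic regularity $\D:W^{1,p}\to L^p$ is an isomorphism, and $W^{1,p}$
embeds into $L^{\frac{2n}{n-1}}$, the dual of $L^p$. Thus $(f,Kg)$ is a
symmetric form on $L^p$ with
\begin{equation}\label{bounded}
|(f,Kg)|\le C(n)\norm f_p\norm g_p .
\end{equation}
Since $K$ is the identity on $E_0$, the number
\[
\Lambda=\sup\{(f,Kf):\norm f_p=1\}
\]
lies in $[1,\infty)$. For $f=\D\psi$, the left-hand side of \eqref{stability}
equals
\begin{equation}\label{deficit}
\omega_n^{\frac{n+1}n}\big(\norm f_p^2-(f,Kf)\big),
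\end{equation}
so \eqref{sobolev} says that $\Lambda=1$. Given $f\in L^p$, we always write
\[
f=\xi+h,\qquad \xi\in E_0,\qquad (h,\eta)=0\ \text{ for all }\eta\in E_0 .
\]
Then $|\xi|$ is constant and
\begin{equation}\label{split}
(f,Kf)=|\xi|^2+(h,Kh).
\end{equation}

The next lemma is a simple form of the uniform convexity of $L^p$. Sharp
inequalities of this kind can be found in \cite{BCL94,RX16}.

\begin{lemma}\label{convex}
If $\norm f_p=1$, then $|\xi|\le1$ and
\[
\norm h_p^2\le8(1-|\xi|^2),\qquad \fint\big||f|^p-|\xi|^p\big|\le4\norm h_p .
\]
\end{lemma}

\begin{proof}
We have $|\xi|^2=(f,\xi)\le|\xi|$. The function $W=|f|+|\xi|$ therefore
satisfies $\norm W_p\le2$, and it bounds $|\xi+\tau h|$ for $0\le\tau\le1$. The
Hessian of $z\mapsto|z|^p$ is at least $p(p-1)|z|^{p-2}$, so Taylor's formula
gives
\[
|f|^p\ge|\xi|^p+p|\xi|^{p-2}\ip\xi h+\tfrac{p(p-1)}2\,W^{p-2}|h|^2 ,
\]
where terms with $\xi=0$ or $W=0$ are read as zero. The linear term has mean
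zero. By H\"older's inequality,
\[
\norm h_p^2\le\norm W_p^{2-p}\fint W^{p-2}|h|^2
\le\frac{2^{3-p}}{p(p-1)}\,(1-|\xi|^p)\le8(1-|\xi|^2).
\]
The last assertion follows from $\big||f|^p-|\xi|^p\big|\le pW^{p-1}|h|$ and
H\"older's inequality.
\end{proof}

\subsection{Conformal transformations}
An orientation preserving conformal transformation $\Xi$ of $\Sn$, with
$\Xi^*g=u^2g$, induces a fiberwise isometric pull-back $\Xi^*$ of spinor
fields, and
\[
\D\big(u^{\frac{n-1}2}\Xi^*\psi\big)=u^{\frac{n+1}2}\Xi^*\D\psi ,
\]
see \cite{G09}. We let $\Xi$ act by $\psi\mapsto u^{\frac{n-1}2}\Xi^*\psi$, and
accordingly by $f\mapsto u^{\frac{n+1}2}\Xi^*f$. This action preserves
$\norm f_p$, $(f,Kf)$ and $\M$, hence both sides of \eqref{stability}. It
replaces the measure $|f|^p\rd x$ by its pull-back under $\Xi$.

For $b\in\R^{n+1}$ with $|b|<1$, put
\[
w_b(x)=\frac{1-|b|^2}{|x-b|^2},\qquad \Xi_b(x)=w_b(x)(x-b)-b .
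\]
The M\"obius map $\Xi_b$ is an orientation preserving transformation of $\Sn$
with $\Xi_b^*g=w_b^2g$. We write $\E_t$ for the mean value over the sphere
$\{|b|=t\}$, where $0<t<1$. Then
\begin{equation}\label{mean}
\fint w_b^n=1,\qquad \E_t\,w_b^n(x)=1\quad\text{for all }x\in\Sn .
\end{equation}
The first identity holds because $w_b^n$ is the Jacobian of $\Xi_b$. The second
follows from the first, since $w_{te}(x)=w_{tx}(e)$ for unit vectors $e$ and
$x$.

We call $f$ {\it balanced} if $\norm f_p=1$ and $\fint x_i|f|^p=0$ for all $i$.

\begin{lemma}[Hersch \cite{H70}]\label{hersch}
Every $f$ with $\norm f_p=1$ has a balanced conformal image.
\end{lemma}

\begin{proof}
If $b\to b_0\in\Sn$, then $\Xi_b(x)\to-b_0$ for all $x\ne b_0$. Hence
$b\mapsto\fint\Xi_b|f|^p$ extends continuously to the closed unit ball, and it
equals $-b$ on the boundary. By Brouwer's theorem it vanishes at some interior
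point $b$. The image of $f$ under $\Xi_b^{-1}$ is then balanced.
\end{proof}

\section{An estimate for the inverse Dirac operator}

The following rule is due to Branson and {\O}rsted \cite{BO06}. We derive it
from an identity of B\"ar \cite{B96}.

\begin{lemma}\label{rule}
If $\D\varphi=\lambda\varphi$, then $x_i\varphi$ is a sum of eigenspinors with
eigenvalues in $\{\lambda+1,\lambda-1,-\lambda\}$.
\end{lemma}

\begin{proof}
Let $s=\pm\frac12$ and $\nabla_X\eta=-sX\cdot\eta$. From \eqref{leibniz} we get
B\"ar's identity
\[
(\D-s)^2(u\eta)=\Big(-\Delta u+\frac{(n-1)^2}4u\Big)\eta .
\]
So the eigenspace of $|\D-s|$ with eigenvalue $k+\frac{n-1}2$ is spanned by the
fields $u\eta$ with $u$ a spherical harmonic of degree $k$. For such $u$, the
product $x_iu$ is a sum of harmonics of degrees $k\pm1$. Thus every eigenvalue
$\mu$ of $\D$ that occurs in $x_i\varphi$ satisfies
\[
\big||\mu-s|-|\lambda-s|\big|=1\qquad\text{for both }s=\pm\tfrac12 .
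\]
Recall that $|\lambda|,|\mu|\ge1$. If $\lambda$ and $\mu$ have the same sign,
we obtain $|\mu-\lambda|=1$. Otherwise we obtain
$|\mu+\lambda-1|=|\mu+\lambda+1|=1$, that is, $\mu=-\lambda$.
\end{proof}

\begin{proof}[Proof of Proposition \ref{key}]
By \eqref{bounded} and density, we may assume that $h$ is a finite sum of
eigenspinors with eigenvalues different from $\frac n2$. Since $\sum x_i^2=1$,
$\sum x_i\,\rd x_i=0$ and $\sum|\rd x_i|^2=n$, the first formula in
\eqref{leibniz} gives the operator identities
\begin{equation}\label{moments}
\sum_ix_i\D x_i=\D,\qquad
\sum_ix_i\D^2x_i=\sum_i(\D x_i-\rd x_i\cdot)(x_i\D+\rd x_i\cdot)=\D^2+n .
\end{equation}
Put $S=\sum_ix_i\D^{-1}x_i$ and let $\D\varphi=\lambda\varphi$. By Lemma
\ref{rule}, the operator
\[
(\D+\lambda)\big((\D-\lambda)^2-1\big)
=\D^3-\lambda\D^2-(\lambda^2+1)\D+\lambda(\lambda^2-1)
\]
annihilates $x_i\varphi$. We apply $x_i\D^{-1}$ to this equation and sum over
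$i$. In view of \eqref{moments} the result is
$\lambda(\lambda^2-1)S\varphi=(\lambda^2+1-n)\varphi$. Hence
\begin{equation}\label{S}
(\D^{-1}-S)\varphi=\frac{n-2}{\lambda(\lambda^2-1)}\,\varphi
\qquad\text{if }|\lambda|>1 .
\end{equation}

With $A=n+1-\D$ we have $M_i=x_iA+\D x_i$, and therefore
\[
\sum_iM_i^*\D^{-1}M_i=ASA+2A+\D=(n+1)^2\D^{-1}-A(\D^{-1}-S)A .
\]
As $(n+1)^2-(n^2+n+3)=n-2$, we must show that $(h,Rh)\ge0$ for the symmetric
operator
\[
R=(n-2)\D^{-1}-A(\D^{-1}-S)A .
\]
By \eqref{S}, on an eigenspace with $|\lambda|>1$ this operator is
multiplication by
\[
(n-2)\,\frac{\lambda^2-1-(n+1-\lambda)^2}{\lambda(\lambda^2-1)}
=(n-2)\,\frac{(n+1)(2\lambda-n-1)-1}{\lambda(\lambda^2-1)} .
\]
In the last fraction, numerator and denominator are both positive for
$\lambda\ge\frac n2+1$ and both negative for $\lambda<-1$. This settles the
case $n\ge3$.

If $n=2$, then $R$ vanishes on all eigenspaces with $|\lambda|>1$. Only the
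component $h_-$ of $h$ with eigenvalue $-1$ contributes, and
$(h,Rh)=16\,(h_-,(S+1)h_-)$. This is non-negative, because $\D^{-1}\ge-1$
implies $S\ge-1$.
\end{proof}

\section{Proof of the stability inequality}

For $|b|<1$ we write $\ell=\sum_ib_ix_i$ and
$\rho=|x-b|^2=1-2\ell+|b|^2$. Our multipliers are the endomorphisms
\begin{equation}\label{mb}
m_b=(1-|b|^2)^{\frac{n+1}2}\rho^{-\frac{n+2}2}\,(1-\ell+\rd\ell\,\cdot).
\end{equation}
They come from the well-known formula for the conformal images of Killing
spinors. We check directly the two properties that we need.

\begin{lemma}\label{multiplier}
We have $m_b^*m_b=w_b^{n+1}$, and $Km_b\xi=w_b^{-1}m_b\xi$ for all
$\xi\in E_0$.
\end{lemma}

\begin{proof}
Since $|\rd\ell|^2=|b|^2-\ell^2$, we have $(1-\ell)^2+|\rd\ell|^2=\rho$, which
gives the first identity. From $\nabla\rd\ell=-\ell g$ and the Killing equation
we get $\D(\rd\ell\cdot\xi)=n\ell\xi-\frac{n-2}2\,\rd\ell\cdot\xi$. Hence
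$\zeta=(1-\ell)\xi+\rd\ell\cdot\xi$ satisfies
\[
\D\zeta=\tfrac n2\big((1+\ell)\xi-\rd\ell\cdot\xi\big),\qquad
\rd\ell\cdot\zeta=(\ell^2-|b|^2)\xi+(1-\ell)\,\rd\ell\cdot\xi .
\]
It follows that
\[
\D(\rho^{-\frac n2}\zeta)
=\rho^{-\frac{n+2}2}\big(n\,\rd\ell\cdot\zeta+\rho\,\D\zeta\big)
=\tfrac n2(1-|b|^2)\rho^{-\frac{n+2}2}\zeta .
\]
Multiplying by $(1-|b|^2)^{\frac{n-1}2}$, we obtain
$\D(w_b^{-1}m_b\xi)=\frac n2m_b\xi$.
\end{proof}

We now average the inequality that defines $\Lambda$.

\begin{proposition}\label{averaged}
There is a constant $C=C(n)$ such that, for every balanced $f=\xi+h$ and every
$0<t\le\frac12$,
\begin{equation}\label{improved}
(f,Kf)+\frac{4t^2}{n+1}(h,Kh)\le\Lambda+Ct^3\norm h_p^2 .
\end{equation}
\end{proposition}

\begin{proof}
All implied constants below depend only on $n$. We start from
\begin{equation}\label{start}
\E_t(m_bf,Km_bf)\le\Lambda\,\E_t\norm{m_bf}_p^2 .
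\end{equation}

{\it The left-hand side.} By Lemma \ref{multiplier},
\[
(m_bf,Km_bf)=\fint w_b^n\big(|\xi|^2+2\ip\xi h\big)+(m_bh,Km_bh).
\]
Since $(\xi,h)=0$, it follows from \eqref{mean} that
\begin{equation}\label{left1}
\E_t(m_bf,Km_bf)=|\xi|^2+\E_t(m_bh,Km_bh).
\end{equation}
Expanding \eqref{mb} at $b=0$, we find, uniformly on $\Sn$ and for
$|b|=t\le\frac12$,
\[
m_b=1+\sum_ib_iM_i+q_b+O(t^3),\qquad
q_b=\frac{(n+2)^2}2\ell^2-\frac{2n+3}2t^2+(n+2)\ell\,\rd\ell\cdot{} .
\]
We have $\E_tb_i=0$ and $\E_tb_ib_j=\frac{t^2}{n+1}\delta_{ij}$. In particular
$\E_t\ell^2=\frac{t^2}{n+1}$ and $\E_t(\ell\,\rd\ell)=0$, so that
$\E_tq_b=-\frac{n^2+n-1}{2(n+1)}t^2$. Using \eqref{bounded} for the remainder,
we get
\begin{equation}\label{left2}
\begin{split}
\E_t(m_bh,Km_bh)=(h,Kh)
&+\frac{t^2}{n+1}\Big(\sum_i(M_ih,KM_ih)-(n^2+n-1)(h,Kh)\Big)\\
&+O(t^3)\norm h_p^2 .
\end{split}
\end{equation}
By Proposition \ref{key}, the expression in large parentheses is at least
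$4(h,Kh)$. Together with \eqref{left1} and \eqref{split}, this gives
\begin{equation}\label{left}
\E_t(m_bf,Km_bf)\ge(f,Kf)+\frac{4t^2}{n+1}(h,Kh)-O(t^3)\norm h_p^2 .
\end{equation}

{\it The right-hand side.} By Lemma \ref{multiplier} and \eqref{mean},
\[
\norm{m_bf}_p^2=N_b^{1+\frac1n},\qquad\text{where}\quad
N_b=\fint w_b^n|f|^p,\quad \E_tN_b=1 .
\]
Because $f$ is balanced, and $w_b^n-1-2n\ell$ has mean zero on $\Sn$,
\begin{equation}\label{right1}
N_b-1=\fint(w_b^n-1-2n\ell)\big(|f|^p-|\xi|^p\big).
\end{equation}
The first factor is $O(t^2)$, so $|N_b-1|\le O(t^2)\norm h_p$ by Lemma
\ref{convex}. By concavity,
\[
N_b^{1+\frac1n}\le N_b\Big(1+\frac{N_b-1}n\Big)
=N_b+\frac{N_b-1}n+\frac{(N_b-1)^2}n ,
\]
and hence
\begin{equation}\label{right}
\E_t\norm{m_bf}_p^2\le1+\frac1n\E_t(N_b-1)^2\le1+O(t^4)\norm h_p^2 .
\end{equation}
Inserting \eqref{left} and \eqref{right} into \eqref{start} proves
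\eqref{improved}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
We first show that $\Lambda=1$. For balanced $f$, Lemma \ref{convex} and
\eqref{split} give $\norm h_p\le2$ and $(h,Kh)\ge(f,Kf)-1$. By Lemma
\ref{hersch}, the supremum of $(f,Kf)$ over balanced $f$ is $\Lambda$. Taking
this supremum in \eqref{improved}, we get
\[
\frac{4t^2}{n+1}(\Lambda-1)\le4Ct^3\qquad\text{for all }0<t\le\tfrac12 .
\]
Thus $\Lambda=1$, which is \eqref{sobolev}.

Now let $\psi\ne0$; for $\psi=0$ both sides of \eqref{stability} vanish. By
homogeneity and Lemma \ref{hersch} we may assume that $f=\D\psi$ is balanced.
Put $\delta=1-(f,Kf)\ge0$. By \eqref{split} and Lemma \ref{convex},
\[
(h,Kh)=1-|\xi|^2-\delta\ge\tfrac18\norm h_p^2-\delta .
\]
So \eqref{improved} with $\Lambda=1$ yields
\begin{equation}\label{final}
\Big(\frac{t^2}{2(n+1)}-Ct^3\Big)\norm h_p^2
\le\Big(1+\frac{4t^2}{n+1}\Big)\delta\le2\delta .
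\end{equation}
We fix $t=t(n)$ so small that the coefficient on the left is positive, and call
this coefficient $2{\bf c}_S$. Then $\delta\ge{\bf c}_S\norm h_p^2$. Finally,
$h=\D(\psi-\frac2n\xi)$, and $\frac2n\xi$ lies in $\M\cup\{0\}$, hence in the
closure of $\M$. Multiplying by $\omega_n^{\frac{n+1}n}$ and recalling
\eqref{deficit}, we obtain \eqref{stability}.
\end{proof}

The proof also recovers the equality cases of \eqref{sobolev}. Indeed,
$\delta=0$ forces $h=0$, so every non-zero optimizer belongs to $\M$. The
converse follows from conformal invariance.

\appendix
\section{An explicit constant}

\begin{proof}[Proof of Theorem \ref{explicit}]
We estimate the remainders in \eqref{left2} and \eqref{right} by Cauchy's
inequalities.

We know that $(f,Kf)\le\norm f_p^2$. The operator $-\D$ is the Dirac operator
for the Clifford multiplication $-X\cdot$, to which Sections 2--4 apply equally
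well. Hence $|(f,Kf)|\le\norm f_p^2$. By polarization, \eqref{bounded} holds
with $C(n)=2$. Multiplying $g$ by a phase, we get the same bound for the
Hermitian pairing $(f,Kg)_{\mathbb C}$, which we take to be antilinear in $f$.

Fix a unit vector $e$ and let $\ell_e=\sum_ie_ix_i=\cos\theta$. For $b=ze$ with
$z\in(-1,1)$ we have
\[
|b|^2=z^2,\qquad
\rho=(1-z\exp(\mathrm i\theta))(1-z\exp(-\mathrm i\theta)),\qquad
1-\ell+\rd\ell\,\cdot=1+zU,
\]
where $U=-\ell_e+\rd\ell_e\cdot$ is unitary. So $m_{ze}$ and $w_{ze}^n$ extend
holomorphically to the disc $|z|<1$. Let $r=\frac1{n+2}\le\frac14$. Then
$(1+r^2)^n\le\exp(\frac18)$ and $(1-r)^{-(n+2)}\le(\frac43)^4$. On the circle
$|z|=r$ we therefore have the pointwise bounds
\[
|m_{ze}|_{\rm op}\le\frac{(1+r^2)^{\frac{n+1}2}(1+r)}{(1-r)^{n+2}}\le5,\qquad
|w_{ze}^n|\le\frac{(1+r^2)^n}{(1-r)^{2n}}\le12 .
\]

Let $t\le r/2$. The mean value over $e$ of
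$(m_{\bar ze}h,Km_{ze}h)_{\mathbb C}$ is an even holomorphic function of $z$.
It is bounded by $50\norm h_p^2$ on $|z|=r$, and it equals $\E_t(m_bh,Km_bh)$
at $z=t$. Hence the remainder in \eqref{left2} is at most
\[
50\sum_{k\ge2}(t/r)^{2k}\norm h_p^2\le100\,(t/r)^4\norm h_p^2
\]
in absolute value. In the same way,
\[
|w_b^n-1-2n\ell|\le12\sum_{k\ge2}(t/r)^k\le24\,(t/r)^2 .
\]
By \eqref{right1} and Lemma \ref{convex}, $|N_b-1|\le96\,(t/r)^2\norm h_p$. As
$n\ge2$, the remainder in \eqref{right} is at most
$4608\,(t/r)^4\norm h_p^2$.

Since $\Lambda=1$, we may thus replace $Ct^3$ by $5000\,(n+2)^4t^4$ in
\eqref{improved} and \eqref{final}. With $t^2=\frac1{20000}(n+2)^{-5}$,
inequality \eqref{final} gives
\[
\delta\ge\frac{t^2}{8(n+2)}\norm h_p^2=\frac{\norm h_p^2}{160000\,(n+2)^6},
\]
and the theorem follows.
\end{proof}

\end{document}
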